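\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fit}[1]{{\bf F}(#1)}
\newcommand{\core}[2]{{\bf O}_{#1}(#2)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\Z}[1]{{\bf Z}(#1)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title[Sharp bounds for the Fitting height]{Sharp bounds for the Fitting height of soluble groups with a coprime factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=AB$ be a finite soluble group, where $A$ and $B$ are subgroups of coprime order. We determine the largest possible Fitting height of $G$ in terms of the Fitting heights and the derived lengths of $A$ and $B$. In particular $h(G)\leq h(A)+2d(B)$, which proves a conjecture of Casolo, Jabara and Spiga in a stronger form. The main step is to show that, for every set of primes $\pi$, the nilpotent $\pi$-length of a finite $\pi$-soluble group is at most the derived length of a Hall $\pi$-subgroup.
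\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every group in this paper is finite. For a soluble group $X$, we denote by $h(X)$ its \emph{Fitting height} and by $d(X)$ its \emph{derived length}.

Suppose that a soluble group $G$ is the product of two subgroups $A$ and $B$ of coprime order. How large can $h(G)$ be, once $h(A)$, $d(A)$, $h(B)$ and $d(B)$ are given? Our main theorem gives the exact answer.

\begin{theorem}\label{thmA}
Let $G=AB$ be a soluble group, where $A$ and $B$ are subgroups with $\gcd(|A|,|B|)=1$. Then
\begin{equation}\label{eq:main}
h(G)\leq \min\{\,h(A)+2d(B),\ \ d(A)+d(B),\ \ 2d(A)+h(B)\,\}.
\end{equation}
For all integers $1\leq a\leq c$ and $1\leq b\leq d$, equality holds in some such group with $h(A)=a$, $d(A)=c$, $h(B)=b$ and $d(B)=d$.
\end{theorem}

There is a companion result involving $\delta(B)$, the largest derived length of a Sylow subgroup of $B$.

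\begin{theorem}\label{thmB}
Let $G=AB$ be a soluble group, where $A$ and $B$ are subgroups with $\gcd(|A|,|B|)=1$. Then
\[
h(G)\leq h(A)+2\delta(B)h(B).
\]
Equality occurs for all prescribed positive values of $h(A)$, $h(B)$ and $\delta(B)$.
\end{theorem}

The closest earlier work is that of Casolo, Jabara and Spiga~\cite{CJS}. They proved that
\begin{equation}\label{eq:CJS}
h(G)\leq h(A)+h(B)+2d(B)-1
\end{equation}
when $|B|$ is odd or $B$ is nilpotent, and they conjectured that~\eqref{eq:CJS} always holds~\cite[Theorem~1.1 and Conjecture~1.3]{CJS}. The journal version of their paper adds the bound $h(G)\leq h(A)+h(B)+4d(B)-1$ for arbitrary $B$. This is the best general bound that we know of; it is used by Khukhro and Shumyatsky~\cite{KS} and recalled by Busetto and Jabara~\cite{BJ}. Theorem~\ref{thmA} proves the conjecture and lowers the conjectured bound by $h(B)-1$. Likewise, Theorem~\ref{thmB} lowers by $h(B)-1$ the bound $h(A)+(2\delta(B)+1)h(B)-1$ of~\cite[Theorem~1.2]{CJS}.

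The parity hypothesis in~\cite{CJS} comes from the known estimates for the $\pi$-length $\ell_\pi(G)$, and most of our work goes into removing it there. The \emph{nilpotent $\pi$-length} $\lambda_\pi(G)$ of a $\pi$-soluble group $G$ is the least number of $\pi$-factors in a normal series of $G$ whose factors are $\pi'$-groups or nilpotent $\pi$-groups. Thus $\ell_\pi(G)\leq\lambda_\pi(G)$.

\begin{theorem}\label{thmC}
Let $\pi$ be any set of primes, let $G$ be a $\pi$-soluble group and let $H$ be a Hall $\pi$-subgroup of $G$. Then $\lambda_\pi(G)\leq d(H)$. In particular, $\ell_\pi(G)\leq d(H)$.
\end{theorem}

The last assertion answers a question of Shemetkov~\cite[Problem~11.119]{Kou}. For $\pi=\{p\}$, Theorem~\ref{thmC} is due to Hall and Higman~\cite{HH} when $p$ is odd, and to Bryukhanova~\cite{Br} when $p=2$, after work of Berger and Gross~\cite{BG}. Kazarin~\cite{Ka} proved that $\ell_\pi(G)\leq d(H)$ when $2\notin\pi$, and Monakhov and Shpyrko~\cite{MS} related $\lambda_\pi(G)$ to $d(H)$ when $|H|$ is odd. Accordingly, we claim Theorem~\ref{thmC} as new only when $H$ has even order and is not nilpotent. Our proof covers all cases and uses none of these earlier bounds.

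\begin{corollary}\label{cor}
Let $G$ be a soluble group, let $\pi_1,\ldots,\pi_m$ be a partition of the set of prime divisors of $|G|$, and let $H_i$ be a Hall $\pi_i$-subgroup of $G$. Then $h(G)\leq d(H_1)+\cdots+d(H_m)$.
\end{corollary}

The difficulty at the prime $2$ is that the derived length of a Sylow subgroup need not drop when $\core{2',2}{G}$ is factored out. For instance, the Sylow $2$-subgroups of $\mathbb{F}_4^3\rtimes\mathrm{SU}_3(2)$ and of $\mathrm{SU}_3(2)$ all have derived length $2$. We therefore argue by induction on a statement about modules, which records how far the derived series of $H$ reaches into a suitable chief factor.

Section~\ref{prelim} fixes the notation and collects standard facts. Section~\ref{toolkit} develops the results on modules, and Section~\ref{length} deduces Theorem~\ref{thmC} from them. Theorems~\ref{thmA} and~\ref{thmB} and Corollary~\ref{cor} are proved in Section~\ref{fact}, where the extremal examples are also constructed.

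\section{Notation and preliminary results}\label{prelim}

We write $\Fit G$ for the Fitting subgroup, $\Z G$ for the centre and $G^{(0)}=G,\ G^{(1)}=G',\ldots$ for the derived series of $G$. Commutators are left-normed. Modules are finite-dimensional right modules over a field, and $[v,g]=v(g-1)$. In a $\pi$-soluble group, Hall $\pi$-subgroups exist, are soluble and are conjugate, and every $\pi$-subgroup lies in one of them.

The following facts on coprime action are used freely (see~\cite[Chapters~5 and~6]{Go}). Let a $p$-group $E$ act on a $p'$-group $Q$. Then $Q=[Q,E]\cent QE$ and $[Q,E,E]=[Q,E]$, and $[Q,E]\cap\cent QE=1$ if $Q$ is abelian. If $E\neq1$ is elementary abelian, then $Q$ is generated by the subgroups $\cent QS$ with $|E:S|=p$. Moreover, by the Three Subgroups Lemma,
\begin{equation}\label{eq:three}
\text{if $E$ centralises $Q'$, then $[Q,E]$ commutes with $\cent QE$.}
\end{equation}

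A group $E\leq\GL(V)$ is \emph{quadratic} if $[V,E,E]=0$. In that case $x\mapsto x-1$ embeds $E$ in the additive group of $\End(V)$. Hence, in characteristic $p$, a quadratic group is an elementary abelian $p$-group. We need one consequence of Theorem~B of Hall and Higman~\cite{HH}.

\begin{theorem}\label{HH}
Let $p$ be an odd prime and let $X$ be a $p$-soluble linear group in characteristic $p$ with $\core pX=1$. If $X$ contains an element $x\neq1$ with $(x-1)^2=0$, then $p=3$ and $|X|$ is even.
\end{theorem}

Next we record the formal properties of $\lambda_\pi$. Note that $\lambda_\pi(G)=h(G)$ when $G$ is a soluble $\pi$-group. A \emph{$\pi$-chief factor} is a chief factor that is a $\pi$-group.

\begin{lemma}\label{formal}
Let $G$ be a $\pi$-soluble group.
\begin{enumerate}
\item Passing to a subgroup or a quotient does not increase $\lambda_\pi$. For $M,N\unlhd G$ we have $\lambda_\pi(G/(M\cap N))=\max\{\lambda_\pi(G/M),\lambda_\pi(G/N)\}$.
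\item Suppose that $\lambda_\pi(G)\geq1$, and let $K/\core{\pi'}G=\Fit{G/\core{\pi'}G}$. Then
\[
\lambda_\pi(G)-1=\lambda_\pi(G/K)=\max_W\lambda_\pi(G/\cent GW),
\]
where $W$ runs over the $\pi$-chief factors of $G$.
\item If $G$ is soluble, then $\lambda_{\pi\cup\tau}(G)\leq\lambda_\pi(G)+\lambda_\tau(G)$ for every set of primes~$\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\lambda_\pi(G)\leq n$ if and only if $G$ has a normal series with $2n+1$ possibly trivial factors that are alternately $\pi'$-groups and nilpotent $\pi$-groups, starting with a $\pi'$-group. This property passes to subgroups, quotients and direct products, and~(1) follows.

The first equality in~(2) holds because $K$ is the largest normal subgroup that is an extension of a $\pi'$-group by a nilpotent $\pi$-group. Equivalently, $K=\bigcap_{p\in\pi}\core{p',p}G$. Since $\core{p',p}G$ is the intersection of the centralisers of the $p$-chief factors~\cite[VI.5.4]{Hu}, the second equality follows from~(1).

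For~(3), use induction on $n=\lambda_{\pi\cup\tau}(G)$, the case $n=0$ being trivial. Choose a $(\pi\cup\tau)$-chief factor $W$ with $\lambda_{\pi\cup\tau}(G/\cent GW)=n-1$. By symmetry we may suppose that $W$ is a $\pi$-group. Then $\lambda_\pi(G/\cent GW)\leq\lambda_\pi(G)-1$ by~(2), and the inductive hypothesis for $G/\cent GW$ gives the result.
\end{proof}

\begin{lemma}\label{mono}
Let $G$ be a soluble group with a unique minimal normal subgroup, and let this be a $p$-group. Then $\Fit X$ is a $p$-group whenever $\Fit G\leq X\leq G$. If $p\in\pi$, then $\lambda_\pi(G/\Fit G)=\lambda_\pi(G)-1$.
\end{lemma}
\begin{proof}
The group $\Fit G=\core pG$ contains its centraliser and is centralised by $\core{p'}{\Fit X}$. This gives the first assertion. If $p\in\pi$, then $\core{\pi'}G=1$ and Lemma~\ref{formal}(2) applies with $K=\Fit G$.
\end{proof}

\section{The toolkit: commutators along the derived series}\label{toolkit}

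\begin{definition}
For a group $H$ and an $H$-module $V$, put $D_0(V,H)=V$ and
\[
D_{k+1}(V,H)=[D_k(V,H),H^{(k)}]=[V,H,H',\ldots,H^{(k)}].
\]
\end{definition}

These subspaces form a descending chain of $H$-submodules, and $D_{k+1}(V,H)$ is spanned by the vectors $v(g_0-1)\cdots(g_k-1)$ with $v\in V$ and $g_j\in H^{(j)}$. So the condition $D_{k+1}(V,H)=0$ is inherited by subgroups of $H$, by sections of $V$ and by extensions of scalars. A surjective $H$-homomorphism $V\to V_1$ maps $D_k(V,H)$ onto $D_k(V_1,H)$, and
\[
D_{i+j}(V,H)=D_j(D_i(V,H),H^{(i)}).
\]
The Three Subgroups Lemma gives $[V,H^{(k+1)}]\leq[V,H^{(k)},H^{(k)}]$. By induction on $k$, therefore,
\begin{equation}\label{eq:quad}
[V,H^{(k)}]\leq D_k(V,H)\qquad\text{and}\qquad [V,H^{(k)},H^{(k)}]\leq D_{k+1}(V,H).
\end{equation}
In particular, if $V$ is faithful and $D_{k+1}(V,H)=0$, then $H^{(k)}$ is quadratic.

Our first lemma is a module form of the additivity of derived length in wreath products.

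\begin{lemma}\label{imprim}
Let a soluble group $H$ act on a finite set $\Omega$, and let $V=\bigoplus_{\alpha\in\Omega}V_\alpha$ be an $H$-module with $V_\alpha g=V_{\alpha g}$ for all $\alpha\in\Omega$ and $g\in H$. If $k\geq1$ and $H^{(k-1)}$ does not fix $\alpha$, then $D_k(V,H)$ projects onto $V_\alpha$.
\end{lemma}
\begin{proof}
We use induction on $k$. Projecting onto the orbit of $\alpha$, we may assume that $H$ is transitive. As $|\Omega|>1$ and $H$ is soluble, there is a least $j\geq1$ such that $H^{(j)}$ is intransitive. Let $\Sigma$ be the set of orbits of $H^{(j)}$, let $\Delta\in\Sigma$ contain $\alpha$, and put $V_\Delta=\bigoplus_{\beta\in\Delta}V_\beta$. The group $H$ acts on $\Sigma$, and $H^{(j-1)}$ is transitive on it.

We claim that $D_j(V,H)$ projects onto $V_\Delta$. Let $v\in V_\Delta$ and choose $g\in H^{(j-1)}$ with $\Delta g\neq\Delta$. If $j=1$, then $v-vg\in D_1(V,H)$ projects to $v$. If $j\geq2$, then $H'$ acts non-trivially on $\Sigma$, so $|\Sigma|\geq3$. Hence there is $x\in H^{(j-1)}$ with $\Delta x^{-1}\notin\{\Delta,\Delta g\}$. None of $\Delta g$, $\Delta x$, $\Delta gx$ equals $\Delta$, so $v(g-1)(x-1)$ projects to $v$. This vector lies in $D_j(V,H)$ by~\eqref{eq:quad}, and the claim is proved.

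If $j\geq k$, then $D_k(V,H)\geq D_j(V,H)$ and we are done. Let $j<k$. The projection onto $V_\Delta$ is an $H^{(j)}$-homomorphism, so it maps $D_k(V,H)=D_{k-j}(D_j(V,H),H^{(j)})$ onto $D_{k-j}(V_\Delta,H^{(j)})$. The latter projects onto $V_\alpha$ by the inductive hypothesis.
\end{proof}

\begin{corollary}\label{descent}
Let $H$, $\Omega$ and $V$ be as in Lemma~$\ref{imprim}$, and suppose that $D_{k+1}(V,H)=0$. Let $V_\alpha\neq0$, and let $i\geq 0$ be least such that $H^{(i)}$ fixes $\alpha$. Then $i\leq k$ and $D_{k+1-i}(V_\alpha,H^{(i)})=0$.
\end{corollary}
\begin{proof}
The projection onto $V_\alpha$ is an $H^{(i)}$-homomorphism, and it maps $D_i(V,H)$ onto $V_\alpha$, by Lemma~\ref{imprim} if $i\geq1$ and trivially if $i=0$. Hence $D_i(V,H)\neq0$, so $i\leq k$, and $D_{k+1}(V,H)$ is mapped onto $D_{k+1-i}(V_\alpha,H^{(i)})$.
\end{proof}

Corollary~\ref{descent} will reduce our problem to primitive modules. The next two lemmas describe these. They use standard arguments on quadratic action and the tensor decomposition familiar from the method of Hall and Higman~\cite{HH}.

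\begin{lemma}\label{orderp}
Let $V$ be a vector space in characteristic $p$, and let $Q\leq\GL(V)$ be a $p'$-group such that $Q'\leq\Z Q$ and $\Z Q$ consists of scalars. If $E\leq\GL(V)$ is a quadratic group normalising $Q$ and $\cent EQ=1$, then $|E|\leq p$.
\end{lemma}
\begin{proof}
Suppose that $|E|>p$. Let $S$ have index $p$ in the elementary abelian group $E$, and put $Q_1=[\cent QS,E]\unlhd\cent QS$. The subspace $[V,S]$ is non-zero, is invariant under $\cent QSE$ and is centralised by $E$. It is therefore centralised by $Q_1$, and so $Q_1\cap\Z Q=1$. Now $[Q_1,\cent QS]\leq Q_1\cap Q'=1$, while $Q_1$ commutes with $[Q,S]$ by~\eqref{eq:three}. Thus $Q_1\leq\Z Q$, and $Q_1=1$. So $E$ centralises all the subgroups $\cent QS$. These generate $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{tensor}
Let $V$ be a vector space over an algebraically closed field of characteristic $p$, and let $L=QT\leq\GL(V)$ be irreducible and primitive, where $Q$ is a normal $q$-subgroup for a prime $q\neq p$ and $T$ is a subgroup. Let $R\neq1$ be a normal $p$-subgroup of $T$ with $Q=[Q,R]$. Suppose that $R$ is generated by quadratic normal subgroups of $R$.

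Then $\cent RQ=1$ and $R$ is elementary abelian. Moreover, there are a $T$-invariant set $\cS$ of subgroups of index $p$ in $R$, a decomposition of vector spaces
\[
V=U\otimes\bigotimes_{S\in\cS}W_S
\]
in which each $\dim W_S$ is a power of $q$, and homomorphisms $R\to\GL(W_S)$, $x\mapsto x_S$, with kernel $S$, such that, as operators on $V$,
\[
x=\prod_{S\in\cS}x_S\qquad\text{and}\qquad (x_S)^t=(x^t)_{S^t}\qquad(x\in R,\ t\in T).
\]
\end{lemma}
\begin{proof}
Since $L$ is irreducible and $\cent RQ\unlhd L$, we have $\cent RQ\leq\core pL=1$. By Clifford's theorem and primitivity, every abelian normal subgroup of $L$ consists of scalars. This applies to $Z=\Z Q$. If $Q$ had class $c\geq3$, then $\gamma_{c-1}(Q)$ would be abelian, normal in $L$ and not central; hence $Q'\leq Z$. By Lemma~\ref{orderp}, a quadratic normal subgroup of $R$ has order at most $p$, and so it is central in $R$. It follows that $R$ is elementary abelian.

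As $Q/Z$ is abelian and $Q=[Q,R]$, we have $\cent QR=Z$. Let $\cS$ be the set of subgroups $S$ of index $p$ in $R$ for which $Q_S:=\cent QS$ is larger than $Z$. This set is $T$-invariant, and the $Q_S$ with $S\in\cS$ generate $Q$. For distinct $S,S'\in\cS$ we have $SS'=R$ and hence $Q_{S'}=[Q_{S'},S]Z$. So $[Q_S,Q_{S'}]=1$ by~\eqref{eq:three}, and consequently $\Z{Q_S}=Z$.

A $q$-group of class two has a unique irreducible representation lying over a given faithful linear character of its centre. Hence $V$ is a homogeneous $Q_S$-module, and the linear span $\cA_S$ of $Q_S$ in $\End(V)$ is a full matrix algebra whose degree is a power of $q$. The algebras $\cA_S$ commute with one another. Therefore $V=U\otimes\bigotimes_S W_S$ with $\cA_S=\End(W_S)$, where $\End(U)$ is the centraliser of $Q$ in $\End(V)$.

The group $R$ acts on $\cA_S$ by conjugation, with kernel $S$. By the Skolem--Noether theorem, the automorphism induced by $x\in R$ is also induced by a unit $x_S\in\cA_S$, unique up to a scalar, and $x_S^p$ is a scalar. Each scalar has exactly one $p$th root, so exactly one choice satisfies $x_S^p=1$. We make this choice. By uniqueness, $(x^js)_S=(x_S)^j$ for $s\in S$ and $j\in\mathbb{Z}$, so $x\mapsto x_S$ is a homomorphism with kernel $S$. Uniqueness also gives $(x_S)^t=(x^t)_{S^t}$ for $t\in T$.

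Finally, $x_0:=x\prod_S x_S^{-1}$ centralises every $\cA_S$. So $x\mapsto x_0$ is a homomorphism, and its image $R_0$ is a $p$-group that is centralised by $Q$ and normalised by $T$. Thus $\cent V{R_0}$ is a non-zero $L$-submodule of $V$, and $R_0=1$.
\end{proof}

We come to the main result of this section.

\begin{proposition}\label{key}
Let $V$ be a vector space in characteristic $p$ and let $L=QT\leq\GL(V)$, where $Q$ is a normal $q$-subgroup for a prime $q\neq p$ and $T$ is a subgroup. Let $R$ be a normal $p$-subgroup of $T$ with $[Q,R]\neq1$, and let $H$ be a soluble $q'$-group with $R\leq H\leq T$. Let $k\geq1$, and suppose that $R$ is generated by the $T$-conjugates of an element
\[
a=[r,g]\in H^{(k)},\qquad\text{where } r\in R \text{ and } g\in H^{(k-1)}.
\]
Then $D_{k+1}(V,H)\neq0$.
\end{proposition}
\begin{proof}
Suppose that $D_{k+1}(V,H)=0$.

\smallskip
\emph{Step 1: reduction to a primitive module.}
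We may assume that the field is algebraically closed and, replacing $Q$ by $[Q,R]$, that $Q=[Q,R]$. The non-trivial $p'$-group $Q$ acts non-trivially on some composition factor of the $L$-module $V$. Passing to this factor and to the groups induced on it, we may assume that $V$ is irreducible. Note that $a\neq1$, since $Q\neq1$.

Write $V=\bigoplus_{\alpha\in\Omega}V_\alpha$, where $L$ permutes the non-zero subspaces $V_\alpha$ and $|\Omega|\geq1$ is as large as possible. Then each $V_\alpha$ is an irreducible primitive module for its stabiliser $L_\alpha$. By Corollary~\ref{descent}, $H^{(k)}$ acts trivially on $\Omega$. The kernel of the action of $L$ on $\Omega$ thus contains $a$, hence $R$, and hence $Q=[Q,R]$. In particular, $L_\alpha=QT_\alpha$, where $T_\alpha=T\cap L_\alpha\geq R$.

Choose $\alpha$ so that $a$ acts non-trivially on $V_\alpha$, and let $i$ be least with $H^{(i)}\leq L_\alpha$. Put $K=H^{(i)}$ and $m=k-i$. Corollary~\ref{descent} gives $m\geq0$ and $D_{m+1}(V_\alpha,K)=0$. If $m=0$, this says that $H^{(k)}$ centralises $V_\alpha$, contrary to the choice of $\alpha$. So $m\geq1$.

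Since $R\leq H$, the subgroup $R\cap H^{(k)}$ is normal in $R$. It contains $a$, and it is quadratic by~\eqref{eq:quad}. Its $T$-conjugates are therefore quadratic normal subgroups of $R$ that generate $R$, and the same is true of their images in $\GL(V_\alpha)$.

We now replace $V$ by $V_\alpha$, the groups $L$ and $T$ by the images of $L_\alpha$ and $T_\alpha$ in $\GL(V_\alpha)$, and $Q,R,K,a,r,g$ by their images. The hypotheses of Lemma~\ref{tensor} then hold, and we adopt its notation. In addition, $K$ is a soluble $q'$-subgroup of $T$, and
\begin{equation}\label{eq:situation}
1\neq a=[r,g]\in K^{(m)},\qquad r\in R,\qquad g\in K^{(m-1)},\qquad D_{m+1}(V,K)=0.
\end{equation}
Since $a\neq1$, we can fix $S\in\cS$ with $a\notin S$.

\smallskip
\emph{Step 2: the case where $p$ is odd.}
By~\eqref{eq:quad} and~\eqref{eq:situation}, $(a-1)^2=0$. As $\core p{QR}=\cent RQ=1$, Theorem~\ref{HH} gives $p=3$ and $q=2$. So $g$ has odd order.

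Suppose that $a\notin S'$ for some $S'\in\cS\setminus\{S\}$. Choose $w\in W_S$ such that $w_1=w(a_S-1)$ is non-zero and fixed by $a_S$, and choose $w'$ and $w_1'$ in $W_{S'}$ in the same way. Let $u\neq0$ be a vector fixed by $a$ in the tensor product of the remaining factors. Then
\[
(w\otimes w'\otimes u)(a-1)^2=2\,w_1\otimes w_1'\otimes u\neq0,
\]
which is impossible. Hence $a$ lies in every member of $\cS$ other than $S$.

Let $n$ be the length of the $\langle g\rangle$-orbit of $S$. For $0<j<n$ we have $a\in S^{g^{-j}}$, that is, $a^{g^j}\in S$. Therefore
\[
[r,g^n]=a\,a^g\cdots a^{g^{n-1}}\notin S.
\]
However, $g^n$ normalises $S$ and has odd order, so it centralises the group $R/S$ of order~$3$. This is a contradiction.

\smallskip
\emph{Step 3: the case $p=2$.}
For $J\in\cS$, let $z_J$ be the involution in the image of $R$ in $\GL(W_J)$, and put $N_J=z_J-1$. Then $N_J\neq0$ and $N_J^2=0$. The operators $N_J$ on $V$ commute, and $(N_J)^t=N_{J^t}$ for $t\in T$. Also, $a$ is the product of those $z_J$ for which $a\notin J$. Define subspaces of $V$ by
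\[
C=\bigcap_{J\in\cS}\ker N_J,\qquad
X_J=\bigcap_{J'\in\cS\setminus\{J\}}\ker N_{J'},\qquad
X=\sum_{J\in\cS}X_J .
\]
If $y=\sum_J y_J$ with $y_J\in X_J$, then
\begin{equation}\label{eq:action}
yN_J=y_JN_J\quad(J\in\cS)\qquad\text{and}\qquad y(a-1)=\sum_{J\in\cS,\ a\notin J}y_JN_J .
\end{equation}
By the first formula, $y\in C$ only if every $y_J$ lies in $C$. Thus $X/C=\bigoplus_{J}X_J/C$, and $K$ permutes these summands as it permutes $\cS$.

Each $W_J$ has odd dimension, so it contains a vector $c_J$ in the kernel of $N_J$ but outside $W_JN_J$. Choose $0\neq u\in U$ and $w\in W_S$ with $wN_S\neq0$, and let
\[
v=u\otimes w\otimes\bigotimes_{J\neq S}c_J\in X_S .
\]
Consider the tensor product of the identity map on $U\otimes W_S$ with the quotient maps $W_J\to W_J/W_JN_J$ for $J\neq S$. It annihilates $VN_J$ for each $J\neq S$, but it does not annihilate $vN_S$. Hence
\begin{equation}\label{eq:outside}
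vN_S\notin\sum_{J\neq S}VN_J .
\end{equation}

If $g$ normalised $S$, it would centralise the group $R/S$ of order $2$, and $a=[r,g]$ would lie in $S$. So $K^{(m-1)}$ does not fix $S$. By Lemma~\ref{imprim}, applied to the $K$-module $X/C$, there is a vector $y=\sum_Jy_J$ in $D_m(X,K)$ with $y_J\in X_J$ and $y_S\in v+C$. Now~\eqref{eq:action} and~\eqref{eq:outside} show that $y(a-1)\neq0$. On the other hand,
\[
y(a-1)\in[D_m(V,K),K^{(m)}]=D_{m+1}(V,K)=0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Nilpotent $\pi$-length: Proof of Theorem~\ref{thmC}}\label{length}

We begin with an observation linking the modules $D_j$ to the derived series. Let $W=X/Y$ be an elementary abelian chief factor of $G$, let $H\leq G$, and let $R$ be a normal subgroup of $H$ with $RY=X$. Put $R_0=R$ and $R_{j+1}=[R_j,H^{(j)}]$. Then, by induction on $j$,
\begin{equation}\label{eq:cover}
R_j\leq R\cap H^{(j)}\qquad\text{and}\qquad R_jY/Y=D_j(W,H).
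\end{equation}
If $G$ is $\pi$-soluble, $W$ is a $\pi$-chief factor and $H$ is a Hall $\pi$-subgroup, then we may take $R=H\cap X$.

Theorem~\ref{thmC} will follow from the next statement. The way in which $T$ and $R$ are chosen in its proof is in the spirit of Turull's towers~\cite{Tu}.

\begin{theorem}\label{module}
Let $G$ be a $\pi$-soluble group with Hall $\pi$-subgroup $H$, let $p\in\pi$, and suppose that $\core pG=1$. Let $V$ be a faithful $G$-module in characteristic $p$. If $\lambda_\pi(G)\geq n\geq1$, then $D_n(V,H)\neq0$.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=1$ the result holds because $H\neq1$ and $V$ is faithful. Let $n=k+1\geq2$, and suppose that $D_{k+1}(V,H)=0$. Every $\pi$-subgroup $H_1$ of $G$ lies in a conjugate of $H$, so
\begin{equation}\label{eq:all}
D_{k+1}(V,H_1)=0\quad\text{and}\quad H_1^{(k)}\text{ is a $p$-group}.
\end{equation}

By Lemma~\ref{formal}(2), there is a $\pi$-chief factor $W$ with $\lambda_\pi(G/\cent GW)\geq k$. It is a faithful irreducible module for $G/\cent GW$, in a characteristic that belongs to $\pi$. So the inductive hypothesis gives $D_k(W,H)\neq0$. By~\eqref{eq:cover}, the group $D_k(W,H)$ is a section of $H^{(k)}$. Hence $W$ is a $p$-group.

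\smallskip
\emph{Choice of $Q$.}
Let $O=\core{p'}G$. Since $G$ is $p$-soluble and $\core pG=1$, we have $\cent GO\leq O$. For each prime $q$ dividing $|O|$, fix a Sylow $q$-subgroup $Q_q$ of $O$ and put $Y_q=O\cent G{Q_q}$. The Frattini argument gives $G=O\norm G{Q_q}$, so $Y_q\unlhd G$.

Let $x$ be a $p$-element of $\bigcap_qY_q$. For each $q$, some Sylow $p$-subgroup of $O\langle x\rangle$ centralises $Q_q$. It is conjugate to $\langle x\rangle$, and so $|Q_q|$ divides $|\cent Ox|$. Thus $x$ centralises $O$, and $x=1$. This shows that $\bigcap_qY_q$ is a $p'$-group. By the Jordan--H\"older theorem, $W$ is therefore $G$-isomorphic to a chief factor of $G/Y_q$ for some $q$. Writing $Q=Q_q$ and $M=\norm GQ$, we may thus assume that
\[
W=X/Y,\qquad \cent GQ\leq Y,\qquad G=MY .
\]

\smallskip
\emph{Choice of $T$ and $R$.}
Let $P$ be a Sylow $p$-subgroup of $M\cap X$, and put $T=\norm MP$. Then $M\cap X=P(M\cap Y)$ and, by the Frattini argument, $M=T(M\cap X)=T(M\cap Y)$. Hence $G=TY$ and $X=PY$. Among the normal subgroups of $T$ that lie in $P$ but not in $Y$, let $R$ be minimal. Then $RY\unlhd G$, so $RY=X$. By minimality, $R$ is generated by the $T$-conjugates of any element of $R\setminus Y$. Also $[Q,R]\neq1$, because $\cent GQ\leq Y$.

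Let $H_1$ be a Hall $\pi$-subgroup of $T$; it contains $R$. Its image in $G/Y$ is a Hall $\pi$-subgroup, and so it is conjugate to the image of $H$. Therefore $D_k(W,H_1)\neq0$. Applying~\eqref{eq:cover} to $R$ and $H_1$, we see that $R_k=[R_{k-1},H_1^{(k-1)}]$ is not contained in $Y$. So there are $r\in R_{k-1}$ and $g\in H_1^{(k-1)}$ such that
\[
a=[r,g]\in (R\cap H_1^{(k)})\setminus Y .
\]
In particular, the $T$-conjugates of $a$ generate $R$.

Suppose that $q\in\pi$. Then $QH_1$ is a $\pi$-group, and by~\eqref{eq:all} its normal subgroup $(QH_1)^{(k)}$ is a $p$-group. This subgroup centralises $Q$ and contains $a$, whence $a\in Y$, a contradiction. So $q\notin\pi$, and $H_1$ is a soluble $q'$-group. Proposition~\ref{key}, applied to $QT$ and $H_1$, now gives $D_{k+1}(V,H_1)\neq0$. This contradicts~\eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmC}$]
We may assume that $n=\lambda_\pi(G)\geq1$. By Lemma~\ref{formal}(2), there is a $\pi$-chief factor $W$ with $\lambda_\pi(G/\cent GW)=n-1$. Then $D_{n-1}(W,H)\neq0$; this is clear for $n=1$, and for $n\geq2$ it is Theorem~\ref{module} applied to $G/\cent GW$. By~\eqref{eq:cover}, $H^{(n-1)}\neq1$, that is, $d(H)\geq n$.
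\end{proof}

\section{Factorisations: Proofs of Theorems~\ref{thmA} and~\ref{thmB} and Corollary~\ref{cor}}\label{fact}

The following lemma takes the place of~\cite[Lemma~4.1]{CJS}. Using $\lambda_\pi$ rather than $\ell_\pi$ is what removes the term $h(B)$.

\begin{lemma}\label{height}
Let $G$ be a soluble group and let $A$ be a Hall $\pi'$-subgroup of $G$. Then $h(G)\leq h(A)+2\lambda_\pi(G)$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. The result is clear if $h(G)\leq1$, so let $h(G)\geq2$. By Lemma~\ref{formal}(1) and induction, we may assume that $G$ has a unique minimal normal subgroup. Then $F=\Fit G$ is a $p$-group for some prime $p$. If $p\in\pi$, then Lemma~\ref{mono} and induction give
\[
h(G)=1+h(G/F)\leq1+h(A)+2(\lambda_\pi(G)-1),
\]
which suffices. So let $p\notin\pi$.

Let $\overline G$ be a quotient of $G/F$ of least order subject to $h(\overline G)=h(G)-1$. By Lemma~\ref{formal}(1), it has a unique minimal normal subgroup, and so $\Fit{\overline G}$ is a $q$-group for some prime $q$. The $p'$-group $\Fit{G/F}$ maps into $\Fit{\overline G}$, and its image is non-trivial since $h(\overline G)=h(G/F)$. Hence $q\neq p$.

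If $q\in\pi$, then Lemma~\ref{mono} and induction give
\[
h(G)=2+h(\overline G/\Fit{\overline G})\leq2+h(A)+2(\lambda_\pi(\overline G)-1)\leq h(A)+2\lambda_\pi(G).
\]
Suppose that $q\notin\pi$, and let $\overline A$ be the image of $A$ in $\overline G$. By Lemma~\ref{mono}, $\Fit A$ is a $p$-group and $\Fit{\overline A}$ is a $q$-group. So $\Fit A$ has trivial image in $\overline A$. As $A\neq1$, we obtain $h(\overline A)\leq h(A)-1$, and induction gives
\[
h(G)=1+h(\overline G)\leq1+h(\overline A)+2\lambda_\pi(\overline G)\leq h(A)+2\lambda_\pi(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
By Lemma~\ref{formal}(3) and Theorem~\ref{thmC}, we have $h(G)\leq\sum_i\lambda_{\pi_i}(G)\leq\sum_id(H_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmA}$]
Let $\pi$ be the set of prime divisors of $|B|$. Then $B$ is a Hall $\pi$-subgroup and $A$ is a Hall $\pi'$-subgroup of $G$. Lemma~\ref{height} and Theorem~\ref{thmC} give $h(G)\leq h(A)+2d(B)$. By symmetry $h(G)\leq2d(A)+h(B)$, and Corollary~\ref{cor} gives $h(G)\leq d(A)+d(B)$. The assertion about equality is proved in Example~\ref{exA} below.
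\end{proof}

The extremal groups are iterated wreath products. For a finite word $w$ whose letters are primes, define a transitive permutation group $\Gamma(w)$ as follows. For the empty word it is the trivial group on one point. If $w$ is obtained from $w_0$ by appending the prime $p$, then $\Gamma(w)=\Gamma(w_0)\wr C_p$ in its imprimitive action, where $C_p$ is cyclic of order $p$. A \emph{run} of $w$ is a maximal block of equal consecutive letters, and $w_\pi$ is the word obtained by deleting the letters outside $\pi$.

\begin{lemma}\label{wreath}
The derived length of $\Gamma(w)$ is the length of $w$, and its Fitting height is the number of runs of $w$. A Hall $\pi$-subgroup of $\Gamma(w)$ has the same derived length and the same Fitting height as $\Gamma(w_\pi)$.
\end{lemma}
\begin{proof}
For any soluble group $X$, the derived subgroup of $X\wr C_p$ lies in the base group and projects onto each coordinate. So $d(X\wr C_p)=d(X)+1$, which gives the first assertion.

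Write $w=w_1w_2$, where $w_1$ is the first run and consists of the letter $p$. By associativity, $\Gamma(w)$ is the permutational wreath product $\Gamma(w_1)\wr\Gamma(w_2)$. Its base group is a normal $p$-subgroup containing its own centraliser, so $\Fit{\Gamma(w)}$ is a $p$-group. For the same reason $\Fit{\Gamma(w_2)}$ is a $p'$-group. Hence $\Fit{\Gamma(w)}$ is the base group, and the second assertion follows by induction.

If $X$ is a Hall $\pi$-subgroup of $\Gamma(w_0)$, then a Hall $\pi$-subgroup of $\Gamma(w_0)\wr C_p$ is given by $X\wr C_p$ when $p\in\pi$, and by the direct product of $p$ copies of $X$ otherwise. By induction, a Hall $\pi$-subgroup of $\Gamma(w)$ induces a copy of $\Gamma(w_\pi)$ on each of its orbits. It is therefore a subdirect power of $\Gamma(w_\pi)$, and the last assertion follows.
\end{proof}

\begin{example}\label{exA}
Let $1\leq a\leq c$ and $1\leq b\leq d$. By symmetry we may assume that $c\geq d$. Then
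\[
\min\{a+2d,\ c+d,\ 2c+b\}=e+d,\qquad\text{where } e=\min\{a+d,c\}\geq d .
\]
Take distinct primes $p,q,r,s$. Let $u$ be the word of length $e-d$ in which $p$ and $q$ alternate and whose last letter, if there is one, is $p$. Let $w$ consist of $u$ followed by $d$ copies of the pair $(r,p)$. By Lemma~\ref{wreath}, $G_0=\Gamma(w)$ has Fitting height $e+d$. A Hall $\{p,q\}$-subgroup $A_0$ of $G_0$ has $d(A_0)=e\leq c$ and $h(A_0)=\max\{1,e-d\}\leq a$. A Sylow $r$-subgroup $B_0$ has derived length $d$.

Lemma~\ref{wreath} also supplies a $\{p,q\}$-group $A_1$ with $h(A_1)=a$ and $d(A_1)=c$, and an $\{r,s\}$-group $B_1$ with $h(B_1)=b$ and $d(B_1)=d$. Put
\[
G=G_0\times A_1\times B_1,\qquad A=A_0\times A_1,\qquad B=B_0\times B_1 .
\]
Then $G=AB$ is a coprime factorisation with the four prescribed invariants, and $h(G)\geq e+d$. So equality holds in~\eqref{eq:main}.
\end{example}

By Theorem~\ref{thmA}, equality in~\eqref{eq:CJS} is impossible when $h(B)\geq2$. Such an equality is asserted in Example~4.2 of the preprint version of~\cite{CJS}. However, the values listed there, namely $h(A)=n+2$, $h(B)=2$ and $d(B)=n+1$, make the right-hand side of~\eqref{eq:CJS} equal to $3n+5$, whereas the listed value of $h(G)$ is $3n+3$. So there is no conflict.

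For Theorem~\ref{thmB} we need the analogue for $\lambda_\pi$ of~\cite[Lemma~4.4]{CJS}. The proof is adapted from the one given there.

\begin{lemma}\label{delta}
Let $G$ be a soluble group and let $B$ be a Hall $\pi$-subgroup of $G$. Then $\lambda_\pi(G)\leq\delta(B)h(B)$.
\end{lemma}
\begin{proof}
We use induction on $|G|+|B|$, for all sets $\pi$ at once. We may assume that $B\neq1$. Factoring out $\core{\pi'}G$ does not change $\lambda_\pi$. So, by Lemma~\ref{formal}(1) and induction, we may also assume that $G$ has a unique minimal normal subgroup, which is a $p$-group with $p\in\pi$. By Lemma~\ref{mono}, $\Fit B$ is a $p$-group. Put $\tau=\pi\setminus\{p\}$. A Hall $\tau$-subgroup of $B$ embeds in $B/\Fit B$, so its Fitting height is at most $h(B)-1$. Lemma~\ref{formal}(3), Theorem~\ref{thmC} for $\{p\}$ and the inductive hypothesis for $\tau$ now give
\[
\lambda_\pi(G)\leq\lambda_{\{p\}}(G)+\lambda_\tau(G)\leq\delta(B)+\delta(B)(h(B)-1)=\delta(B)h(B).\qedhere
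\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmB}$]
The inequality follows from Lemmas~\ref{height} and~\ref{delta}, with $\pi$ the set of prime divisors of $|B|$.

For equality, let $a,b,n\geq1$ and take distinct primes $p,q,r_1,\ldots,r_b$. Let $w$ begin with the word of length $a$ in which $p$ and $q$ alternate and whose last letter is $p$. Continue with $n$ copies of $(r_1,p)$, then $n$ copies of $(r_2,p)$, and so on, ending with $n$ copies of $(r_b,p)$. Let $A$ be a Hall $\{p,q\}$-subgroup and $B$ a Hall $\{r_1,\ldots,r_b\}$-subgroup of $G=\Gamma(w)$. Then $G=AB$, and Lemma~\ref{wreath} gives $h(A)=a$, $h(B)=b$, $\delta(B)=n$ and $h(G)=a+2nb$.
\end{proof}

\end{document}
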